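\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\AD}{AvgDist}
\DeclareMathOperator{\TD}{TotalDist}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}
\title{Average Distortion of Commensurators via Friendly Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lazarovich, Krishna and Mj bounding the average distortion of commensurators of a geometrically rigid hyperbolic group. The proof does not need residual finiteness.
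\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a hyperbolic group which is \emph{geometrically rigid}: it is one-ended, and no pair of points disconnects $\partial G$. Such a group has no splitting over a virtually cyclic subgroup (see Bowditch \cite{Bow98}), so $\Out(G)$ is finite by the work of Paulin \cite{Pau91} and the Rips machine \cite{BF95}.

Lazarovich, Krishna and Mj \cite{LKM} asked what becomes of this finiteness when automorphisms are replaced by isomorphisms between finite index subgroups. Guided by Mostow rigidity, they conjectured that all such isomorphisms are induced by quasi-isometries with uniform constants. For residually finite $G$ they proved an averaged form of the conjecture. The purpose of this paper is to give a short proof of their theorem.

\subsubsection*{Average distortion}
Let $G$ and $G'$ act freely and cocompactly on connected graphs $X$ and $X'$. Let $H\le G$ have finite index and let $\phi:H\to G'$ be an injective homomorphism. A map $\Phi:X\to X'$ is \emph{cellular} if it takes each vertex to a vertex and each edge $e$ to a possibly trivial edge-path, whose length we write as $\ell(\Phi(e))$. Following \cite{LKM}, the \emph{total} and \emph{average distortion} of a $\phi$-equivariant cellular map are
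\[
\TD(\Phi)=\sum_{e}\ell(\Phi(e)),\qquad \AD(\Phi)=\frac{\TD(\Phi)}{m\,[G:H]},
\]
where $e$ runs over representatives of the $H$-orbits of edges of $X$, and $m$ is the number of $G$-orbits of edges. The least value of $\AD(\Phi)$ over all such maps is denoted $\AD(\phi)$.

\begin{theoremA}
Let $G$ be a geometrically rigid hyperbolic group and $G'$ a hyperbolic group, acting freely and cocompactly on connected graphs $X$ and $X'$. There is $C\ge1$ such that every injective homomorphism $\phi:H\to G'$ defined on a finite index subgroup $H\le G$ satisfies
\[
\frac1C\le\AD(\phi)\le C.
\]
\end{theoremA}

The case $G'=G$, $X'=X$ contains \cite[Theorem A]{LKM}. There $G$ is assumed to be residually finite, $H$ must lie in a certain finite index subgroup $\dot G$, and the lower bound is stated when $\phi(H)$ has finite index. Our argument has no use for these restrictions.

\subsubsection*{Outer automorphisms}
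As observed in \cite{LKM}, bounding the average distortion gives a route to Paulin's theorem which avoids the Rips machine. With Theorem A this route is open for every geometrically rigid group, and it yields the following known statement (cf.\ \cite{Pau91,RS94}).

\begin{corollary}\label{cor: paulin}
A geometrically rigid hyperbolic group $G$ has only finitely many conjugacy classes of embeddings into a given hyperbolic group $G'$. In particular, $\Out(G)$ is finite.
\end{corollary}

\subsubsection*{Outline of the proof}
We replace $X$ by a Cayley graph $Y$ in which most generators come from an undistorted free subgroup, and we take $\Phi:Y\to X'$ of least total distortion. A vertex $p$ of $X'$ determines a \emph{coarse track} $\lambda_p$, made of the endpoints of those edges whose images pass near $p$.

In Section \ref{sec: tracks} we show that most points $p$ on the image of an edge cut the image of a large ball in two, and so color this ball red and blue. Since $\Phi$ cannot be improved by moving a single orbit of vertices, the coloring is \emph{friendly}: every vertex has the color of at least half of its neighbors. The interface between the colors lies in $\lambda_p$.

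In Section \ref{sec: branching} we show that the interface of any friendly coloring of $Y$ branches like a binary tree. The free subgroup carries both colors to $\partial G$, and since there is no cut pair, they cannot meet in only two directions.

In Section \ref{sec: proof} we give each coarse track a root and count in two ways. Moving away from the root one meets exponentially many points of the track, while moving towards it one meets only linearly many. This gives the upper bound. The lower bound follows directly from non-amenability. Corollary \ref{cor: paulin} is deduced in Section \ref{sec: applications}.

\subsubsection*{Relation to earlier work}
The plan of minimizing the total distortion, showing that most tracks inherit some minimality, and using rigidity to make them branch is due to \cite{LKM}, which builds on Delzant \cite{Del95} and Lazarovich \cite{Laz}. Projecting a connected subset of the boundary to a sphere, as in Lemma \ref{lem: fork}, is also done in \cite[\S6]{LKM}.

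The tracks of \cite{LKM} are $1$-cochains, constructed from globally stable cylinders \cite{PSZ} and canonical representatives \cite{RS95}. Their size is controlled by showing in turn that they are mostly locally minimal, taut and thick. This also establishes the positivity of a higher Cheeger constant \cite[Theorem B]{LKM}, which we neither use nor reprove. Here two observations take the place of these steps. First, on a well chosen graph, minimality at single vertices already forces branching. Second, exponential branching absorbs any bounded multiplicative error, so the tracks only need to be defined coarsely. The uniform quasi-surjectivity and finite index rigidity of \cite{Laz}, from which \cite{LKM} derive the lower bound, are not needed either. Beyond basic facts on hyperbolic groups, our only input is the local connectivity of the boundary (Theorem \ref{thm: BM}).

Friendly colorings are known in graph theory as friendly or internal partitions; see \cite{BL16}. Our double count is an instance of the mass transport principle \cite{BLPS99}. It is in the spirit of the trifurcation count of Burton and Keane \cite{BK89}, and of Hutchcroft's hyperbolic version \cite[\S4]{Hut19} of a lemma of Benjamini and Schramm.

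\subsection*{Setup and notation}
Fix $G,G',X,X'$ as in Theorem A. Constants may depend on these and on the choices made in this subsection, but never on $H$ or $\phi$.

\subsubsection*{The graph $Y$}
Let $S_0$ be a finite symmetric generating set of $G$ containing $1$. A non-elementary hyperbolic group contains a quasi-isometrically embedded free subgroup of rank two (see e.g.\ \cite[\S7]{Kap99}), and hence such subgroups of arbitrarily large finite rank. Let $T_0\subset G$ consist of a basis of such a subgroup together with the inverses of its elements, where $|T_0|\ge|S_0|+6$. Put
\[
\Gamma=G\times\gen{\tau\mid\tau^2},\qquad S=S_0\tau,\qquad T=T_0\tau.
\]
The subgroup $F=\gen{T}\le\Gamma$ projects isomorphically to $\gen{T_0}$, so it too is free and quasi-isometrically embedded.

Let $Y$ be the simplicial graph with vertex set $Y^0=\Gamma$ in which $x\sim xs$ for all $s\in S\cup T$. It is connected and regular of degree $N=|S\cup T|$, and
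\begin{equation}\label{eq: majority}
|T|-N/2\ge3.
\end{equation}
Every edge joins $G$ to $G\tau$, so \emph{adjacent vertices lie in different $G$-orbits}. This is the only purpose of $\tau$, and it is what replaces residual finiteness. In particular $G$ acts freely and cocompactly on $Y$, and $\partial Y=\partial G$.

\subsubsection*{Metric notation}
In both $Y$ and $X'$ we write $d$ for the path metric, $[u,v]$ for a geodesic, and $\calB_r(u)$ for the set of vertices at distance at most $r$ from $u$. The Gromov product
\[
\gen{u,v}_o=\tfrac12\big(d(o,u)+d(o,v)-d(u,v)\big)
\]
is $1$-Lipschitz in each variable, and satisfies $0\le\gen{u,v}_o\le d(o,u)$ and $\gen{u,v}_o+\gen{u,o}_v=d(o,v)$. Fix a metric $\bar d$ inducing the usual topology on the compact space $\overline Y=Y\cup\partial Y$. We use the following standard facts \cite[III.H.1 and III.H.3]{BH99}, where $\delta\ge1$ is a fixed, sufficiently large integer.
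\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\gen{u,w}_o\ge\min\{\gen{u,v}_o,\gen{v,w}_o\}-\delta$, in $Y$ and in $X'$.
\item\label{H2} $d(o,[u,v])\le\gen{u,v}_o+\delta$, in $Y$ and in $X'$.
\item\label{H3} For each $\epsilon>0$ there is $K_0$ such that $\bar d(u,v)<\epsilon$ whenever $u,v\in Y^0$ satisfy $\gen{u,v}_1\ge K_0$.
\item\label{H4} For each $R$, geodesic rays $\gamma,\gamma'$ in $Y$ which start at $1$ and have sufficiently close endpoints in $\partial Y$ satisfy $d(\gamma(R),\gamma'(R))\le\delta$.
\end{enumerate}

\section{Coarse tracks}\label{sec: tracks}

The aim of this section is to describe what a map of least total distortion looks like near an edge that it stretches a lot.

\subsection{Minimizing maps}
Let $\phi:H\to G'$ be as in Theorem A. Since $H$ acts freely on $Y$, there are $\phi$-equivariant cellular maps $Y\to X'$. Let $\Phi$ be one of least total distortion. It sends edges to geodesics.

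\begin{lemma}\label{lem: median}
For all vertices $z$ of $Y$ and $p$ of $X'$,
\[
\sum_{w\sim z}\big(d(p,\Phi w)-d(\Phi z,\Phi w)\big)\ge0.
\]
\end{lemma}

\begin{proof}
Redefine $\Phi$ on the orbit $Hz$ by $hz\mapsto\phi(h)p$, and send the edges meeting $Hz$ equivariantly to geodesics. No neighbor of $z$ lies in $Hz$, so each $H$-orbit of edges meeting $Hz$ contains exactly one edge at $z$. The displayed sum is therefore the change in total distortion.
\end{proof}

\begin{definition}
The \emph{stretch} of $\Phi$ at $z\in Y^0$ is $\sigma(z)=\max_{w\sim z}d(\Phi z,\Phi w)$. The \emph{coarse track} of a vertex $p$ of $X'$ is
\[
\lambda_p=\{z\in Y^0\mid \gen{\Phi z,\Phi w}_p\le2\delta\text{ for some }w\sim z\}.
\]
\end{definition}

\subsection{Friendly colorings}

\begin{definition}
A \emph{coloring} assigns to each vertex of $Y$ one of the colors red and blue. Its \emph{interface} is the set of vertices which have a neighbor of the other color. A coloring is \emph{friendly at $z$} if at least half of the neighbors of $z$ have the color of $z$. It is \emph{friendly} if it is friendly at every vertex.
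\end{definition}

\begin{lemma}\label{lem: coloring}
Let $R\ge0$ and $x\in Y^0$, and put $L=4\delta N$. For at least $\sigma(x)-(2L+1)|\calB_{R+1}(x)|$ vertices $p$ of $X'$, there is a coloring which is friendly at each vertex of $\calB_R(x)$, and whose interface $I$ satisfies
\[
x\in I\quad\text{and}\quad I\cap\calB_R(x)\subseteq\lambda_p.
\]
\end{lemma}

\begin{proof}
Choose $y\sim x$ so that $u=\Phi x$ and $v=\Phi y$ are at distance $\sigma(x)$. For a vertex $p\in[u,v]$ and $z\in Y^0$, set
\[
f_p(z)=\gen{\Phi z,u}_p-\gen{\Phi z,v}_p=d(u,p)-\gen{\Phi z,v}_u.
\]
The last expression shows that for each $z$, at most $2L+1$ vertices $p\in[u,v]$ have $|f_p(z)|\le L$. So all but at most $(2L+1)|\calB_{R+1}(x)|$ of the vertices $p\in[u,v]$ satisfy
\[
|f_p(z)|>L\quad\text{for all }z\in\calB_{R+1}(x).
\]
Fix such a $p$. Color $z\in Y^0$ red if $f_p(z)>0$, and blue otherwise. Since $f_p(x)=d(u,p)$ and $f_p(y)=-d(v,p)$, the vertex $x$ is red and $y$ is blue. Thus $x\in I$.

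Let $z,w\in\calB_{R+1}(x)$ be red and blue respectively. Then $\gen{\Phi z,u}_p>L$ and $\gen{\Phi w,v}_p>L$. In particular, both $\Phi z$ and $\Phi w$ are at distance more than $L$ from $p$. Applying \ref{H1} twice gives
\[
0=\gen{u,v}_p\ge\min\{\gen{u,\Phi z}_p,\gen{\Phi z,\Phi w}_p,\gen{\Phi w,v}_p\}-2\delta.
\]
As $L\ge2\delta$, we conclude that
\begin{equation}\label{eq: opposite}
\gen{\Phi z,\Phi w}_p\le2\delta\quad\text{whenever }z,w\in\calB_{R+1}(x)\text{ have different colors.}
\end{equation}
Hence $I\cap\calB_R(x)\subseteq\lambda_p$.

Finally, let $z\in\calB_R(x)$ have either color, and put $D=d(p,\Phi z)>L$. Every term of the sum in Lemma \ref{lem: median} is at most $D$. If $w$ and $z$ have different colors, then by \eqref{eq: opposite} the term of $w$ is
\[
d(p,\Phi w)-d(\Phi z,\Phi w)=2\gen{\Phi z,\Phi w}_p-D\le4\delta-D.
\]
If such neighbors $w$ formed a strict majority, the sum would be at most $4\delta N-D<0$, contradicting Lemma \ref{lem: median}. So the coloring is friendly at $z$.
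\end{proof}

\subsection*{Summary of Section \ref{sec: tracks}}
The following proposition records all that we need about coarse tracks.

\begin{proposition}\label{prop: tracks}
There is a constant $C_1$, and for each $r\ge0$ a constant $b(r)\ge0$, such that for every $x\in Y^0$:
\begin{enumerate}[label=(\arabic*)]
\item\label{tracks upper} $x\in\lambda_p$ for at most $C_1(\sigma(x)+1)$ vertices $p$;
\item\label{tracks lower} for at least $\sigma(x)-b(r)$ vertices $p$, there is a friendly coloring whose interface $I$ satisfies $x\in I$ and $I\cap\calB_r(x)\subseteq\lambda_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $x\in\lambda_p$, then by \ref{H2} the vertex $p$ is within $3\delta$ of the image of one of the $N$ edges at $x$. Each of these images has at most $\sigma(x)+1$ vertices, and $X'$ has bounded degree.

(2) There is $R\ge r$, depending only on $Y$ and $r$, such that any coloring which is friendly at each vertex of $\calB_R(1)$ agrees on $\calB_{r+1}(1)$ with a friendly coloring. Otherwise, take a counterexample for each large integer $R$ and pass to a pointwise convergent subsequence. The limit is friendly and agrees on $\calB_{r+1}(1)$ with all but finitely many terms, a contradiction.

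By translation, the same $R$ works for balls around $x$. Colorings which agree on $\calB_{r+1}(x)$ have the same interface in $\calB_r(x)$. So Lemma \ref{lem: coloring} gives the claim, with $b(r)=(2L+1)|\calB_{R+1}(1)|$.
\end{proof}

\section{Branching}\label{sec: branching}

In this section we show that the interface of a friendly coloring grows exponentially away from any given vertex. Only the graph $Y$ is involved; $H$, $\phi$ and $\Phi$ play no role.

\subsection{Avoiding two points of the boundary}
The following theorem is due to Bestvina and Mess \cite{BM91}, with the absence of cut points supplied by \cite{Bow99,Lev98,Swa96}. See \cite{HR25} for an exposition.

\begin{theorem}\label{thm: BM}
The boundary of a one-ended hyperbolic group is connected and locally connected, and has no cut point.
\end{theorem}

The next lemma is the only place where we use that $\partial G$ has no cut pair.

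\begin{lemma}\label{lem: avoid}
For each $\epsilon>0$ there is $\epsilon'>0$ with the following property. If $o_1,o_2\in\overline Y$, and $\xi,\eta\in\partial Y$ are at $\bar d$-distance at least $\epsilon$ from $\{o_1,o_2\}$, then $\xi$ and $\eta$ lie in a connected set $Z\subseteq\partial Y$ with $\bar d(Z,\{o_1,o_2\})\ge\epsilon'$.
\end{lemma}

\begin{proof}
The quadruples $(o_1,o_2,\xi,\eta)$ in question form a compact set, so it is enough to find an $\epsilon'$ which works near a given one. By Theorem \ref{thm: BM} and geometric rigidity, $\partial Y\smallsetminus\{o_1,o_2\}$ is a connected open subset of a locally connected compact metric space. It is therefore path connected. Let $Z$ be the union of a path from $\xi$ to $\eta$ in this set with connected neighborhoods of $\xi$ and $\eta$ in $\partial Y$ of diameter less than $\epsilon/2$. Then $\epsilon'=\frac12\bar d(Z,\{o_1,o_2\})$ is positive, and the same $Z$ and $\epsilon'$ serve for all nearby quadruples.
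\end{proof}

\subsection{Interfaces branch}
We first use the free subgroup $F$ to follow a color out to the boundary.

\begin{lemma}\label{lem: ray}
There are $\epsilon>0$ and an integer $c\ge\delta$ with the following property. Given a friendly coloring, $y\in\calB_1(1)$ and $o_1,o_2\in\overline Y$, there is $\xi\in\partial Y$ with $\bar d(\xi,\{o_1,o_2\})\ge\epsilon$ such that every vertex of every geodesic ray from $1$ to $\xi$ is within $c$ of a vertex of the color of $y$.
\end{lemma}

\begin{proof}
Since $F$ is quasi-isometrically embedded, the space $\partial F$ of infinite reduced words in $T$ embeds continuously in $\partial Y$. For $t\in T$, let $\Lambda_t\subset\partial Y$ be the image of the set of words beginning with $t$. These sets are compact and pairwise disjoint. Choose $\epsilon>0$ so that $\bar d(y\Lambda_t,y\Lambda_{t'})\ge2\epsilon$ for all $t\ne t'$ and all $y\in\calB_1(1)$.

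In a friendly coloring, at most $N/2$ neighbors of a vertex $z$ have the other color. By \eqref{eq: majority}, there are at least three $t\in T$ for which $zt$ has the color of $z$. Each $o_i$ is at distance less than $\epsilon$ from at most one of the sets $y\Lambda_t$. So we can choose $t_1\in T$ such that $yt_1$ has the color of $y$ and $\bar d(y\Lambda_{t_1},\{o_1,o_2\})\ge\epsilon$. We then choose $t_2,t_3,\dots\in T$ in turn, with $t_{n}\ne t_{n-1}^{-1}$, so that every $yt_1\cdots t_n$ has the color of $y$.

These vertices form a quasigeodesic ray with uniform constants, which starts in $\calB_1(1)$ and converges to a point $\xi\in y\Lambda_{t_1}$. The Morse lemma provides $c$.
\end{proof}

\begin{lemma}\label{lem: fork}
There is an integer $K>\delta$ with the following property. If $I$ is the interface of a friendly coloring, $x\in I$ and $o_1,o_2\in Y^0$, then there is $x'\in I$ with
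\[
4K\le d(x,x')\le6K\quad\text{and}\quad\gen{x',o_i}_x\le K\quad(i=1,2).
\]
\end{lemma}

\begin{proof}
Take $\epsilon,c$ from Lemma \ref{lem: ray}, then $\epsilon'$ from Lemma \ref{lem: avoid}, and then an integer $K_0\ge1$ from \ref{H3} applied to $\epsilon'/2$. Set $K=K_0+c$.

Translating the coloring, we may assume that $x=1$. Apply Lemma \ref{lem: ray} to the vertex $1$ and to a neighbor of the other color, obtaining $\xi,\eta\in\partial Y$. Let $Z$ be the connected set containing them given by Lemma \ref{lem: avoid}. For each $\zeta\in Z$ choose a geodesic ray $\gamma_\zeta$ from $1$ to $\zeta$, and put $q_\zeta=\gamma_\zeta(5K)$. Let $Q$ be the subgraph of $Y$ spanned by $\bigcup_{\zeta\in Z}\calB_c(q_\zeta)$.

By \ref{H4} and $c\ge\delta$, the component of $Q$ containing $q_\zeta$ is a locally constant function of $\zeta\in Z$. Since $Z$ is connected, so is $Q$. Moreover $Q$ contains both colors, one in $\calB_c(q_\xi)$ and the other in $\calB_c(q_\eta)$. Hence $Q$ contains a vertex $x'\in I$, say $x'\in\calB_c(q_\zeta)$. As $c\le K$, we have $4K\le d(1,x')\le6K$.

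For $n\ge5K$ we have $\gen{q_\zeta,\gamma_\zeta(n)}_1=5K\ge K_0$. Letting $n\to\infty$ in \ref{H3} gives $\bar d(q_\zeta,\zeta)\le\epsilon'/2$. Therefore $\bar d(q_\zeta,o_i)\ge\epsilon'/2$, and so $\gen{q_\zeta,o_i}_1<K_0$, again by \ref{H3}. It follows that $\gen{x',o_i}_1\le K_0+c=K$.
\end{proof}

\subsection{Shadows}
Fix $K$ as in Lemma \ref{lem: fork}.

\begin{definition}
For $x,o\in Y^0$ and an integer $k\ge0$, the \emph{$k$-th shadow of $x$ from $o$} is
\[
\Sh_k(x,o)=\{z\in\calB_{6Kk}(x)\mid\gen{z,o}_x<2K\}.
\]
\end{definition}

\begin{proposition}\label{prop: shadows}
There is a constant $C_2$ such that for every $o\in Y^0$ and $k\ge0$:
\begin{enumerate}[label=(\arabic*)]
\item\label{shadows upper} each $z\in Y^0$ lies in $\Sh_k(x,o)$ for at most $C_2(k+1)$ vertices $x$;
\item\label{shadows lower} if $I$ is the interface of a friendly coloring and $x\in I$, then $|I\cap\Sh_k(x,o)|\ge2^k$.
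\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix a geodesic $[z,o]$. By \ref{H2}, any such $x$ is within $3K$ of a vertex of $[z,o]$, and that vertex is within $6Kk+3K$ of $z$. This leaves at most $(6Kk+3K+1)|\calB_{3K}(1)|$ possibilities for $x$.

(2) We use induction on $k$, for all $x$ and $o$ at once. For $k=0$ the shadow is $\{x\}$. Let $k\ge1$. Apply Lemma \ref{lem: fork} at $x$ to the pair $o,o$ to get $x_1\in I$, and then to the pair $o,x_1$ to get $x_2\in I$. Thus
\[
4K\le d(x,x_i)\le6K,\qquad\gen{x_i,o}_x\le K,\qquad\gen{x_1,x_2}_x\le K.
\]
By induction, it is enough to show that $\Sh_{k-1}(x_1,x)$ and $\Sh_{k-1}(x_2,x)$ are disjoint subsets of $\Sh_k(x,o)$.

Let $z\in\Sh_{k-1}(x_i,x)$. Then $d(x,z)\le6Kk$, and
\begin{equation}\label{eq: behind}
\gen{z,x_i}_x=d(x,x_i)-\gen{z,x}_{x_i}>2K.
\end{equation}
By \ref{H1}, $\min\{\gen{x_i,z}_x,\gen{z,o}_x\}\le K+\delta<2K$. So $\gen{z,o}_x<2K$, that is, $z\in\Sh_k(x,o)$. If \eqref{eq: behind} held for both $i=1$ and $i=2$, then \ref{H1} would give $\gen{x_1,x_2}_x>2K-\delta>K$. So the two shadows are disjoint.
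\end{proof}

\section{Proof of Theorem A}\label{sec: proof}

Let $H\le G$ have finite index and let $\phi:H\to G'$ be injective.

\begin{proof}[Proof of the upper bound]
Let $\Phi:Y\to X'$, $\sigma$ and $\lambda_p$ be as in Section \ref{sec: tracks}. Choose $k$, independently of $H$ and $\phi$, such that
\[
2^{k-1}\ge C_1C_2(k+1),
\]
and put $b=b(6Kk)$.

Because $\phi$ is injective, $H$ acts freely on the vertices of $X'$. We can therefore assign to each vertex $p$ of $X'$ a \emph{root} $o(p)\in Y^0$ in such a way that $o(\phi(h)p)=h\,o(p)$ for all $h\in H$. Consider the set
\[
\Theta=\{(x,z,p)\in Y^0\times Y^0\times(X')^0\mid z\in\lambda_p\cap\Sh_k(x,o(p))\}.
\]
It is invariant under the action $h(x,z,p)=(hx,hz,\phi(h)p)$ of $H$.

By Propositions \ref{prop: tracks}\ref{tracks lower} and \ref{prop: shadows}\ref{shadows lower}, a given vertex $x$ is the first entry of at least $2^k(\sigma(x)-b)$ triples in $\Theta$. Indeed, for at least $\sigma(x)-b$ vertices $p$ there is a friendly coloring whose interface $I$ contains $x$ and satisfies $I\cap\Sh_k(x,o(p))\subseteq\lambda_p$, and each such $p$ gives at least $2^k$ choices of $z$.

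By Propositions \ref{prop: tracks}\ref{tracks upper} and \ref{prop: shadows}\ref{shadows upper}, a given vertex $z$ is the second entry of at most $2^{k-1}(\sigma(z)+1)$ triples in $\Theta$. Indeed, there are at most $C_1(\sigma(z)+1)$ choices of $p$, and then at most $C_2(k+1)$ choices of $x$.

Let $\Omega$ be a set of representatives for the $H$-orbits in $Y^0$, so that $|\Omega|=2[G:H]$. Each $H$-orbit in $\Theta$ contains exactly one triple with $x\in\Omega$, and exactly one with $z\in\Omega$. Hence
\[
2^k\sum_{x\in\Omega}(\sigma(x)-b)\le|H\backslash\Theta|\le2^{k-1}\sum_{z\in\Omega}(\sigma(z)+1).
\]
This rearranges to $\sum_{x\in\Omega}\sigma(x)\le(2b+1)|\Omega|$. Every $H$-orbit of edges contains an edge meeting $\Omega$, and $\Phi$ sends edges to geodesics, so
\begin{equation}\label{eq: bound on Y}
\TD(\Phi)\le N\sum_{x\in\Omega}\sigma(x)\le2N(2b+1)[G:H].
\end{equation}

It remains to return from $Y$ to $X$. Fix a $G$-equivariant cellular map $\iota:X\to Y$ and representatives $e_1,\dots,e_m$ of the $G$-orbits of edges of $X$, and put $M=\sum_i\ell(\iota(e_i))$. Let $g_1,\dots,g_n$ represent the cosets in $H\backslash G$. The edges $g_je_i$ represent the $H$-orbits of edges of $X$. For any edge $e$ of $Y$, the edges $g_je$ lie in distinct $H$-orbits, so $\sum_j\ell(\Phi(g_je))\le\TD(\Phi)$. Summing over the edges $e$ traversed by the paths $\iota(e_i)$ gives
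\[
\TD(\Phi\circ\iota)\le M\cdot\TD(\Phi).
\]
By \eqref{eq: bound on Y}, $\AD(\phi)\le\AD(\Phi\circ\iota)\le2MN(2b+1)/m$.
\end{proof}

\begin{proof}[Proof of the lower bound]
The group $G$ contains a non-abelian free group, so it is not amenable. Hence there is $h_0>0$ such that for every finite set $A\subset X^0$, at least $h_0|A|$ oriented edges start in $A$ and end outside $A$.

Let $\Psi:X\to X'$ be any $\phi$-equivariant cellular map. Let $P$ be a set of representatives for the $\phi(H)$-orbits of vertices of $X'$, and for $p\in P$ put $A_p=\{x\in X^0\mid\Psi(x)=p\}$. Since $H$ acts freely on the vertices of $X'$, the disjoint union of the sets $A_p$ contains exactly one vertex from each $H$-orbit in $X^0$. So each $A_p$ is finite, and $\sum_p|A_p|\ge[G:H]$.

Consequently, at least $h_0[G:H]$ oriented edges start in some $A_p$ and end outside that $A_p$. They lie in distinct $H$-orbits of oriented edges, and the image of each has length at least $1$. Thus $2\TD(\Psi)\ge h_0[G:H]$, and so $\AD(\phi)\ge h_0/(2m)$.
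\end{proof}

\section{Application to outer automorphisms}\label{sec: applications}

The deduction is the one in \cite[\S8]{LKM}, except that we do not have to pass to a finite index subgroup.

\begin{proof}[Proof of Corollary \ref{cor: paulin}]
Let $X$ and $X'$ be the universal covers' $1$-skeleta for finite presentation complexes of $G$ and $G'$, that is, Cayley graphs on which the groups act freely. Let $s_1,\dots,s_m$ be the generators of $G$. By Theorem A with $H=G$, each embedding $\phi:G\to G'$ admits an equivariant cellular map $\Psi:X\to X'$ with $\TD(\Psi)\le Cm$. After translating $\Psi$ by an element of $G'$ and conjugating $\phi$ by the same element, we have $\Psi(1)=1$. Then each $\phi(s_i)=\Psi(s_i)$ has word length at most $Cm$, which leaves finitely many possibilities for $\phi$.
\end{proof}

\end{document}
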